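# The Strominger system on Calabi–Gray manifolds from a single Lie bracket

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fei constructed non-Kähler Calabi–Yau manifolds by pulling back twistor spaces. He also found explicit degenerate solutions of the Strominger system on $\Sigma\times T^4$, where $\Sigma$ is a minimal surface in a flat 3-torus. The main step is a long matrix computation of $\operatorname{Tr}(R\wedge R)$. We replace it by one Lie bracket and a classical identity for subbundles, whose short proof we include. We also give short proofs of Fei's general construction theorems and recover the later smooth solutions of Fei, Huang and Picard.

## 1. Introduction

### Notation

Let $(N,I,J,K)$ be a compact connected hypercomplex manifold of real dimension $4n>0$. Fix a metric $g_N$ that is Hermitian for $I,J,K$. Identify $\mathbb R^3$ with the span of $I,J,K$, so that $ab=-\langle a,b\rangle+a\times b$. For $a\in\mathbb C^3$ put $\omega_a=g_N(a\,\cdot,\cdot)$. The metric is hyperkähler when all these forms are closed.

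Every $p\in S^2$ is an integrable complex structure on $N$. We give $S^2$ the complex structure $b\mapsto pb$ on $T_pS^2$.

Let $(Y,j)$ be a compact connected complex manifold and $\nu:Y\to S^2$ a nonconstant holomorphic map, so that
$$d\nu(j\xi)=\nu\,d\nu(\xi).\tag{1}$$
Put
$$X=Y\times N,\qquad \mathcal J=j\oplus\nu,$$
and let $\pi:X\to Y$ be the projection. We regard $\omega_\nu=\nu_1\omega_I+\nu_2\omega_J+\nu_3\omega_K$ as a form on $X$.

The Calabi–Gray case [C, G] arises from a compact connected oriented immersed minimal surface $x:\Sigma\to T^3$ of genus at least 3. Here $Y=\Sigma$, with its induced metric $g_\Sigma$ and area form $\omega_\Sigma$. The map $\nu$ is the unit normal, with the sign used in [F1]: $j\xi=-\nu\times\xi$. We write $|d\nu|$ for the Hilbert–Schmidt norm with respect to $g_\Sigma$.

On a threefold with holomorphic volume form $\Omega$, the Strominger system with constant $\alpha'>0$ is
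$$F^{2,0}=F^{0,2}=0,\qquad F\wedge\omega^2=0,\qquad d(\|\Omega\|_\omega\,\omega^2)=0,$$
$$i\partial\bar\partial\omega=\tfrac{\alpha'}4\big(\operatorname{Tr}(R\wedge R)-\operatorname{Tr}(F\wedge F)\big).$$
Here $R$ is the Chern curvature of $\omega$, and $F$ is that of a Hermitian holomorphic vector bundle.

### The results

**Theorem 1** (Fei [F1]). *Let $\Sigma$ be a minimal surface as above and let $N=T^4$ be flat. Then $X$ is a non-Kähler complex threefold with a holomorphic volume form $\Omega$, and $\omega_\Sigma+\omega_\nu$ is balanced. For every smooth real function $f$ on an open subset of $\Sigma$, the metric*
$$\omega_f=e^{2f}\omega_\Sigma+e^f\omega_\nu$$
*satisfies $d(\|\Omega\|_{\omega_f}\omega_f^2)=0$ and*
$$\operatorname{Tr}(R\wedge R)=\tfrac12\,i\partial\bar\partial\big(e^{-f}|d\nu|^2\omega_\nu\big).\tag{2}$$
*The choice*
$$e^{2f}=\tfrac{\alpha'}8|d\nu|^2,\qquad F=0$$
*solves the Strominger system outside the finitely many fibres over the zeros of $d\nu$. On those fibres the metric degenerates.*

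The other structural results of [F1] are contained in the following statement.

**Theorem 2.** *For all $Y,N,\nu$ as above:*

(a) *$X$ is a complex manifold and has no Kähler metric.*

(b) *If $N$ is hyperkähler, then $K_X\cong\pi^*(K_Y\otimes\nu^*\mathcal O(-2n))$. In particular, $K_X$ is trivial when $K_Y\cong\nu^*\mathcal O(2n)$.*

(c) *If $Y$ is a curve, then $X$ has a balanced metric.*

(d) *If $Y$ is a curve and $N=T^4$ is flat, then $X$ has no pluriclosed metric and fails the $\partial\bar\partial$-lemma.*

### Previous proofs

The difficulty in Theorem 1 is formula (2). Following Fu and Yau [FY], Fei solves $\bar\partial$-equations to obtain a holomorphic frame of $T^{1,0}X$. He inverts its $3\times3$ Gram matrix, which involves the non-explicit solutions of these equations. He then writes $R$ as a sum of eight matrix terms, reduces $\operatorname{Tr}(R\wedge R)$ to eleven terms, and recognizes their sum as $\partial\bar\partial$-exact.

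A longer computation of the same kind treats curved fibres [F2]. Fei, Huang and Picard [FHP] use it to construct smooth solutions. The survey [F3] quotes the formula and refers to these papers for the calculation. I know of no other earlier proof.

For hypercomplex $N$, the proof in [F1] that $\Sigma\times N$ is non-Kähler uses the Calabi–Yau theorem and Yau's Schwarz lemma. The proof of (c) there pulls back Tomberg's balanced metric [T] and repairs it at each ramification point; see also [LZ]. For hyperkähler $N$, short proofs of both facts are in [F4].

### What is new

The contribution is the proof of (2) in Section 3. The vertical tangent bundle is a holomorphic subbundle of $T^{1,0}X$, and its second fundamental form is essentially $d\nu$. This explains why $\operatorname{Tr}(R\wedge R)$ is $\partial\bar\partial$-exact and gives the potential directly. No $\bar\partial$-equation is solved, no matrix is inverted, and no component of $R$ is evaluated.

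Theorem 1 is proved in full in Sections 2 and 3, which also prove Theorem 2(a) and (b). Section 4 proves (c) and (d); in (c), one global weight replaces both Tomberg's theorem and the local repairs. Section 5 treats K3 fibres and smooth solutions. No result of [F1]–[F4], [FHP] or [T] is assumed.

## 2. The manifold

The arguments for integrability and for the canonical bundle are the usual twistor ones [HKLR], applied directly to $X$.

**Integrability.** The Nijenhuis tensor vanishes on pairs tangent to the same factor, because the slices $Y\times\{\mathrm{pt}\}$ and $\{\mathrm{pt}\}\times N$ are complex manifolds. On vector fields $\xi$ from $Y$ and $v$ from $N$, it equals
$$[j\xi,\nu v]-\mathcal J[\xi,\nu v]=d\nu(j\xi)v-\nu\,d\nu(\xi)v=0$$
by (1). So $X$ is complex and $\pi$ is holomorphic.

**No Kähler metric.** We use the antipodal-fibre argument, which is folklore for twistor families. The map $\nu$ is open and $Y$ is compact, so $\nu$ is onto. Suppose $\eta$ is a Kähler form on $X$, and let $\eta_\pm$ be its restrictions to fibres on which $\nu=\pm I$.

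The two inclusions of $N$ are homotopic, so $\eta_+-\eta_-$ is exact. But $\eta_+$ and $-\eta_-$ are both Kähler forms on $(N,I)$. Their sum is an exact Kähler form on a compact manifold, contradicting Stokes' theorem. This proves Theorem 2(a).

**The canonical bundle.** For $p\in S^2$ consider the line
$$\ell_p=\{a\in\mathbb C^3:ap=ia\}.$$
In the holomorphic stereographic coordinate $\zeta$,
$$p=\frac{(1-|\zeta|^2,\ 2\operatorname{Re}\zeta,\ 2\operatorname{Im}\zeta)}{1+|\zeta|^2},\qquad \ell_p=\mathbb C\cdot\big(-2\zeta,\ 1-\zeta^2,\ i(1+\zeta^2)\big).$$
Thus $p\mapsto\ell_p$ maps $S^2$ biholomorphically onto a conic in $\mathbb{CP}^2$, and $\ell\cong\mathcal O(-2)$.

If $0\ne a\in\ell_p$, then $\omega_a(pv,w)=i\omega_a(v,w)$, so $\omega_a$ has type $(2,0)$ for $p$. Its real part $\omega_{\operatorname{Re}a}$ is nondegenerate, so $\omega_a^n\neq0$.

Let $N$ be hyperkähler, and let $\mu$ and $a$ be local holomorphic frames of $K_Y$ and $\nu^*\ell$. Then $\mu\wedge\omega_a^n$ is a nowhere zero section of $K_X$. It is closed, hence holomorphic, because $\mu\wedge da_k=0$ for each component $a_k$ of $a$. The map $\mu\otimes a^{\otimes n}\mapsto\mu\wedge\omega_a^n$ is the isomorphism in Theorem 2(b).

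**Minimal surfaces.** Let $z=s+it$ be a holomorphic coordinate on $\Sigma$, and write $g_\Sigma=\lambda|dz|^2$. The sign convention for $\nu$ says that $x_z=\frac12(x_s-ix_t)$ spans $\ell_\nu$. Minimality says that $x_z$ is holomorphic. Hence $\nu$ is holomorphic. It is nonconstant, since otherwise $\Sigma$ would be a flat torus. By the preceding paragraph,
$$\Omega=2\,dz\wedge\omega_{x_z}$$
is a global holomorphic volume form.

Since $|x_z|^2=\lambda/2$ and $|dz|^2=2/\lambda$, the norm of $\Omega$ in the product metric is a constant $c$. Passing to $\omega_f$ multiplies the norms of $dz$ and of $\omega_{x_z}$ by $e^{-f}$ each. Therefore
$$\|\Omega\|_{\omega_f}\,\omega_f^2=2c\,\big(e^f\omega_\Sigma\wedge\omega_\nu+\mathrm{vol}_N\big).\tag{3}$$
This form is closed, being a sum of products of closed forms on $\Sigma$ and on $N$. The case $f=0$ shows that $\omega_\Sigma+\omega_\nu$ is balanced.

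## 3. The curvature

The following identity is the degree-two case of the Bott–Chern formula for an exact sequence [BC]; see also [D].

Let $S$ be a holomorphic subbundle of a Hermitian holomorphic bundle $E$. Give $S$ and $Q=E/S\cong S^\perp$ the induced metrics. Define a $(0,1)$-form $A$ with values in $\operatorname{Hom}(Q,S)$ by
$$Aq=\operatorname{pr}_S(\bar\partial q)\qquad\text{for sections } q \text{ of } S^\perp.$$

**Lemma 3.** *The Chern curvatures satisfy*
$$\operatorname{Tr}R_E^2=\operatorname{Tr}R_S^2+\operatorname{Tr}R_Q^2+2\,\partial\bar\partial\operatorname{Tr}(A\wedge A^*).$$

*Proof.* We omit wedge signs. On $S\oplus S^\perp$, the Chern connection and its curvature have the standard block forms [K, Ch. I, §6]
$$D_E=\begin{pmatrix}D_S&A\\-A^*&D_Q\end{pmatrix},\qquad R_E=\begin{pmatrix}R_S-AA^*&DA\\-DA^*&R_Q-A^*A\end{pmatrix},$$
where $D$ is induced by $D_S$ and $D_Q$. In $\operatorname{Tr}R_E^2$ the quartic terms cancel, since $\operatorname{Tr}(AA^*AA^*)=-\operatorname{Tr}(A^*AA^*A)$. Thus $\operatorname{Tr}R_E^2=\operatorname{Tr}R_S^2+\operatorname{Tr}R_Q^2-2B$, where
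$$B=\operatorname{Tr}(R_SAA^*)+\operatorname{Tr}(R_QA^*A)+\operatorname{Tr}(DA\,DA^*).$$
As blocks of $R_E$, the forms $DA$ and $DA^*$ have type $(1,1)$. Comparing types gives $\partial\operatorname{Tr}(AA^*)=\operatorname{Tr}(DA\,A^*)$. Apply $d$ and use $D^2A=R_SA-AR_Q$ to get $\bar\partial\partial\operatorname{Tr}(AA^*)=B$. ∎

We apply the lemma to $E=T^{1,0}X$ with the metric $\omega_f$, and to the vertical bundle $S=V:=\ker d\pi$. The next result does not require $N$ to be flat.

**Proposition 4.** *The Chern curvature of $\omega_f$ satisfies*
$$\operatorname{Tr}R^2=\operatorname{Tr}R_V^2+\tfrac12\,i\partial\bar\partial\big(e^{-f}|d\nu|^2\omega_\nu\big).$$

*Proof.* The quotient $Q=\pi^*T^{1,0}\Sigma$ and its metric are pulled back from a curve, so $R_Q\wedge R_Q=0$. It remains to find $A$.

The line $V^\perp$ is spanned by the vector field $\partial_z$ of the product $\Sigma\times N$. On any complex manifold, the $\bar\partial$-operator of the tangent bundle is given by $\bar\partial_\xi Z=[\xi^{0,1},Z]^{1,0}$. Since $[\partial_{\bar z},\partial_z]=0$, the form $A$ vanishes on $T\Sigma$.

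For a real vector field $v$ on $N$,
$$[v^{0,1},\partial_z]=\big[\tfrac12(v+i\nu v),\partial_z\big]=-\tfrac i2\,\nu_zv.$$
Equation (1) gives $\nu\nu_z=i\nu_z$, so this vector already lies in $V$. Hence
$$A(v)\,\partial_z=-\tfrac i2\,\nu_zv.\tag{4}$$

Write $|v|$ for the $g_N$-norm. Since $|av|=|a||v|$ for real $a$, the squared norms in the metric $\omega_f$ are
$$|\nu_zv|_f^2=\tfrac14e^f\big(|\nu_s|^2+|\nu_t|^2\big)|v|^2=\tfrac\lambda4e^f|d\nu|^2|v|^2,\qquad |\partial_z|_f^2=\tfrac\lambda2e^{2f}.$$
So (4) gives $|A(v)|^2=\frac18e^{-f}|d\nu|^2|v|^2$.

Since $A(\mathcal J\xi)=-iA(\xi)$, the $(1,1)$-form $\operatorname{Tr}(A\wedge A^*)$ takes the value $2i|A(\xi)|^2$ on $(\xi,\mathcal J\xi)$, for every real tangent vector $\xi$ of $X$. These values determine it, so
$$\operatorname{Tr}(A\wedge A^*)=\tfrac i4\,e^{-f}|d\nu|^2\omega_\nu.$$
Now apply Lemma 3. ∎

**End of the proof of Theorem 1.** Translations of $T^4$ preserve $\mathcal J$. Hence the $(1,0)$-parts of constant vector fields on $T^4$ are holomorphic. They span $V$, and their inner products depend only on $z$. So $R_V$ is a multiple of $dz\wedge d\bar z$, and $R_V\wedge R_V=0$. Proposition 4 now gives (2).

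Since $e^{2f}\omega_\Sigma$ is closed, (2) yields
$$i\partial\bar\partial\omega_f-\tfrac{\alpha'}4\operatorname{Tr}(R\wedge R)=i\partial\bar\partial(u\,\omega_\nu),\qquad u=e^f-\tfrac{\alpha'}8e^{-f}|d\nu|^2.\tag{5}$$
The choice $e^{2f}=\frac{\alpha'}8|d\nu|^2$ makes $u=0$. Together with (3) and $F=0$, this solves the whole system wherever $d\nu\ne0$. As $\nu$ is holomorphic and nonconstant, $d\nu$ has finitely many zeros. The form $\omega_f$ tends to zero at the fibres over them. ∎

## 4. Proof of Theorem 2(c) and (d)

Now let $Y=\Sigma$ be any compact curve, with any conformal metric $\lambda|dz|^2$. Put
$$\Delta=4\lambda^{-1}\partial_z\partial_{\bar z},\qquad Lu=\Delta u+|d\nu|^2u.$$
By (1), $\nu_t=\nu\times\nu_s$ and $\nu_s=-\nu\times\nu_t$. Hence $\nu_{ss}+\nu_{tt}=-2\nu_s\times\nu_t=-\lambda|d\nu|^2\nu$, that is, $L\nu=0$.

Let $\Phi_a=*\omega_a$, where $*$ is the complex-linear Hodge star of $N$. Then $\Phi_a$ is linear in $a$, and $\Phi_\nu=\omega_\nu^{2n-1}/(2n-1)!$. For hyperkähler 4-manifolds, the next lemma appears in [FHP].

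**Lemma 5.** *For a smooth real function $u$ on $\Sigma$,*
$$i\partial\bar\partial(u\Phi_\nu)=\tfrac12(Lu)\,\omega_\Sigma\wedge\Phi_\nu+\Theta,$$
*where no term of $\Theta$ contains $dz\wedge d\bar z$. If $N$ is hyperkähler, then $\Theta=0$.*

*Proof.* By (1), $\nu_{\bar z}\in\ell_\nu$. So $\Phi_{\nu_{\bar z}}$ has type $(2n,2n-2)$, and its conjugate $\Phi_{\nu_z}$ has type $(2n-2,2n)$. Sorting $d(u\Phi_\nu)$ by type gives
$$\bar\partial(u\Phi_\nu)=u_{\bar z}\,d\bar z\wedge\Phi_\nu+u\,dz\wedge\Phi_{\nu_z}+u\,(d_N\Phi_\nu)^{2n-1,2n}.$$
Apply $d$. Using $L\nu=0$, the coefficient of $dz\wedge d\bar z$ is
$$(u_{\bar z}\Phi_\nu)_z-(u\Phi_{\nu_z})_{\bar z}=u_{z\bar z}\Phi_\nu-u\Phi_{\nu_{z\bar z}}=\tfrac\lambda4(Lu)\Phi_\nu.$$
Finally, $i\,dz\wedge d\bar z=2\omega_\Sigma/\lambda$. The other terms vanish when every $\Phi_a$ with constant $a$ is closed, as in the hyperkähler case. ∎

**Proof of (c).** Let $m>0$ be the mean value of $|d\nu|^2$. Solve $\Delta w=m-|d\nu|^2$ on $\Sigma$ and put $u=e^w$. Then
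$$Lu=u\,(m+|dw|^2)>0.$$
Following the idea of [T], consider the closed real $(2n,2n)$-form
$$\Psi=i\partial\bar\partial(u\Phi_\nu)+C\,\mathrm{vol}_N,\qquad C>0.$$

Each summand defines a Hermitian form on $(1,0)$-covectors $\theta$, by wedging with $i\theta\wedge\bar\theta$. The second is semipositive, and its kernel consists exactly of the covectors from $N$. By Lemma 5, the first is positive definite on that kernel. By compactness, $\Psi$ is positive definite for large $C$.

In complex dimension $k+1$, every positive definite $(k,k)$-form is the $k$-th power of a unique Hermitian metric. This is linear algebra [M, pp. 279–280]. The $2n$-th root of $\Psi$ is therefore a balanced metric. ∎

**Proof of (d).** For the first claim we follow [FHP]. Here $\Phi_\nu=\omega_\nu$. If $\eta$ were a pluriclosed metric, Stokes' theorem and Lemma 5 with $u=1$ would give
$$0=\int_X\eta\wedge i\partial\bar\partial\omega_\nu=\tfrac12\int_X|d\nu|^2\,\eta\wedge\omega_\Sigma\wedge\omega_\nu>0.$$

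If the $\partial\bar\partial$-lemma held, closed holomorphic 1-forms and their conjugates would span $H^1(X,\mathbb C)$. A closed holomorphic 1-form restricts to a class in $H^1(T^4,\mathbb C)$ of type $(1,0)$ for both $I$ and $-I$, so that class is zero. This contradicts the surjectivity of $H^1(X,\mathbb C)\to H^1(T^4,\mathbb C)$. ∎

## 5. K3 fibres and smooth solutions

Proposition 4 also replaces the computation from [F2] on which [FHP] relies. Let $N$ be any compact hyperkähler 4-manifold, and suppose $K_\Sigma\cong\nu^*\mathcal O(2)$. Choose a nowhere zero holomorphic section $a\,dz$ of $K_\Sigma\otimes\nu^*\ell$, and put
$$g_\Sigma=2|a|^2|dz|^2,\qquad \Omega=2\,dz\wedge\omega_a.$$
The proof of (3) applies with $a$ in place of $x_z$.

**The gauge bundle.** Let $W$ be the pullback to $X$ of $T^{1,0}(N,I)$ with its Levi-Civita connection, and let $F$ be its curvature. Since $g_N$ is Kähler for every $p\in S^2$, the form $F$ has type $(1,1)$ for every $p$. So $W$ is holomorphic, with Chern curvature $F$.

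By type, $F\wedge\omega_b=0$ for $b\in\ell_p$. These lines span $\mathbb C^3$, so $F\wedge\omega_f^2=0$. Also $\operatorname{Tr}F=0$, because $\omega_J+i\omega_K$ is parallel.

**Comparison with $V$.** The map $P:W\to V$ given by $Pw=\frac12(w-i\nu w)$ is holomorphic. Along the fibres, $P$ is parallel and both $\bar\partial$-operators come from the Levi-Civita connection. Along $\Sigma$, for $w$ independent of $z$,
$$[\partial_{\bar z},Pw]^{1,0}=-\tfrac i2(\nu_{\bar z}w)^{1,0}=0,$$
because $\nu\nu_{\bar z}=-i\nu_{\bar z}$.

Since $P$ is an orthogonal projection and $Jw,Kw\perp w$, we have $|Pw|_f^2=\frac12e^f(1+\nu_1)|w|^2$. So where $\nu\ne-I$, the map $P$ is a holomorphic isomorphism that rescales the metric by a function on $\Sigma$. There $R_V=F+\sigma\,\mathrm{Id}$, with $\sigma$ a 2-form pulled back from $\Sigma$. As $\sigma^2=0$ and $\operatorname{Tr}F=0$, we get $\operatorname{Tr}R_V^2=\operatorname{Tr}F^2$. By continuity this holds everywhere.

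**The solutions.** By Proposition 4, equation (5) now holds with $\operatorname{Tr}R^2-\operatorname{Tr}F^2$ in place of $\operatorname{Tr}R^2$. Lemma 5 gives the reduction found in [FHP].

**Corollary 6.** *The pair $(\omega_f,W)$ solves the Strominger system if and only if*
$$L\big(e^f-\tfrac{\alpha'}8e^{-f}|d\nu|^2\big)=0.$$

Suppose the branch values of $\nu$ lie in an open hemisphere $\{\langle b,\cdot\rangle>0\}$, with $b\in\mathbb R^3$. Then $u=\langle b,\nu\rangle$ satisfies $Lu=0$ and is positive at the zeros of $d\nu$. Hence
$$e^f=\tfrac12\Big(u+\sqrt{u^2+\tfrac{\alpha'}2|d\nu|^2}\Big)$$
is smooth and positive, and gives a smooth solution on all of $X$.

*Remark.* The coefficient $\frac12$ in (2) agrees with the July 2015 version of [F1]. The formula printed in [FHP] has coefficient 1, which amounts to rescaling $\alpha'$ and affects no existence statement. The gauge bundle named in [FHP] is $V^*$. We use $W$, for which the Hermitian Yang–Mills equation was checked above.
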